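\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qn}[thm]{Question}
\newcommand{\FA}{{\rm A}}
\newcommand{\FS}{{\rm B}}
\newcommand{\AM}{{\rm AM}}
\newcommand{\AD}{{\rm AD}}
\newcommand{\FC}{{\rm FC}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ptp}{\mathbin{\widehat\otimes}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\maxdeg}{maxdeg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{On amenability constants of Fourier algebras:\\ two-sided bounds and the set of values}
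\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a locally compact virtually abelian group, and let $d$ be the largest degree of its irreducible representations. For discrete $G$, the amenability constant of the Fourier algebra $\FA(G)$ is known to be at most $d-(d-1)/|G'|$ [Choi--Ghandehari, 2025]. We sharpen this bound, remove the discreteness hypothesis and determine when equality holds. We also prove the lower bound $\sqrt d+(\sqrt d-1)^2/|G'|$, which is attained by infinitely many groups. We then show that the finite amenability constants of Fourier algebras form a closed set of rational numbers, well-ordered of type $\omega^\omega$. We identify its accumulation points and list its elements up to $9/4$. The proofs rest on an exact formula for the amenability constant in terms of the FC-centre of $G$.

\medskip\noindent
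MSC2020: 43A30, 46H20 (primary); 20C15, 20F24 (secondary)
\end{abstract}

\section{Introduction}

\subsection{Background context}
A locally compact group $G$ can be recovered from its Fourier algebra $\FA(G)$ \cite{Walter}, so every isometric invariant of $\FA(G)$ ought to have a group-theoretic meaning. This paper concerns one such invariant, the amenability constant $\AM(\FA(G))\in[1,\infty]$. Forrest and Runde \cite{FR} showed that it is finite exactly when $G$ is virtually abelian. For a finite group $F$, Johnson \cite[Theorem 4.1]{Johnson} found that
\begin{equation}\label{eq:johnson}
\AM(\FA(F))=\frac1{|F|}\sum_{\pi\in\widehat F}d_\pi^3 ,
\end{equation}
where $d_\pi$ is the degree of $\pi$. These results suggest that the constant measures how far $G$ is from being abelian, and they raise the following question.

\begin{qn}
How tightly is $\AM(\FA(G))$ tied to the degrees of the irreducible representations of $G$, and which real numbers occur as its values?
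\end{qn}

\subsection{Known bounds for the amenability constant}
Write $G'$ for the commutator subgroup, $G_d$ for $G$ with the discrete topology, and $\maxdeg(G)=\sup\{d_\pi:\pi\in\widehat G\}$. Let $\AD(G)$ be the norm of the indicator function of $\{(x,x^{-1}):x\in G\}$ in the Fourier--Stieltjes algebra $\FS(G_d\times G_d)$, taken to be $\infty$ if the function does not belong to that algebra. Runde \cite{Runde} proved that
\begin{equation}\label{eq:runde}
\AD(G)\le\AM(\FA(G))\le\maxdeg(G).
\end{equation}
Each of these three quantities is finite if and only if $G$ is virtually abelian \cite{FR,Moore,Runde}. Choi \cite{Choi1} computed $\AD$ for countable groups in terms of Plancherel measure, and showed that $\AD(F)$ equals \eqref{eq:johnson} when $F$ is finite.

The closest earlier work is that of Choi and Ghandehari \cite{CG}. Their main estimate \cite[Theorem 4.1]{CG} says that for \emph{discrete} virtually abelian $G$, with $d=\maxdeg(G)$,
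\begin{equation}\label{eq:CG}
\AM(\FA(G))\le d-\frac{d-1}{|G'|}.
\end{equation}
(Throughout, $1/\infty=0$.) They used it to calculate new examples, and they conjectured that the first inequality in \eqref{eq:runde} is always an equality.

Lower bounds and possible values were studied for finite groups by Choi \cite{Choi2}. He showed that if $d=\maxdeg(F)\ge3$, then
\begin{equation}\label{eq:choi}
\AM(\FA(F))\ge2+\frac{\max(1,d-3)}{|F'|}.
\end{equation}
He deduced that the values taken by finite groups in $[1,2]$ are the numbers $2-1/n$ with $n\in\bbN$, so that the set of values taken by finite groups is not closed. Note that \eqref{eq:choi} does not bound $d$ in terms of the amenability constant alone, and does not stop the values from decreasing to $2$.

\subsection{New results}
The \emph{FC-centre} $\FC(G)$ is the subgroup of elements of $G$ with finitely many conjugates. If $G$ is virtually abelian, then $\FC(G)$ has finite index and finite commutator subgroup (Lemma \ref{l:FC}).

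\begin{thm}[Two-sided bounds]\label{t:bounds}
Let $G$ be a locally compact virtually abelian group. Put $d=\maxdeg(G)$, $m=|G:\FC(G)|$ and $k=|\FC(G)'|$. Then
\begin{equation}\label{eq:bounds}
\sqrt{md}+\frac{(\sqrt d-\sqrt m)^2}{k}\ \le\ \AM(\FA(G))\ \le\ d-\frac{d-m}{k}.
\end{equation}
\begin{enumerate}
\item Equality holds on the right if and only if every irreducible representation of $\FC(G)$ has degree $1$ or $d/m$. Moreover, $\AM(\FA(G))=d$ if and only if $\FC(G)$ is abelian.
\item For each $m\ge1$ and each $k\in\{2,4,8,\dots\}$, equality on the left is attained for infinitely many $d$.
\end{enumerate}
\end{thm}

If $m=1$ then $k=|G'|$, and if $m>1$ then $G'$ is infinite. So \eqref{eq:bounds} implies
\[
\sqrt d+\frac{(\sqrt d-1)^2}{|G'|}\ \le\ \AM(\FA(G))\ \le\ d-\frac{d-1}{|G'|}.
\]
The second inequality is \eqref{eq:CG} without the discreteness hypothesis, and answers \cite[Question 6.3]{CG}. The first leads to a polynomial form of the Forrest--Runde theorem.

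\begin{cor}\label{c:poly}
Let $G$ be locally compact, with $C=\AM(\FA(G))<\infty$. Then $C\le\maxdeg(G)\le C^2$, and the least index of an open abelian subgroup of $G$ lies between $C$ and $C^{16}$.
\end{cor}

We turn to the possible values. Let $\cV$ be the set of finite values of $\AM(\FA(G))$ as $G$ ranges over all locally compact groups, and let $\cV_0$ be the set of values taken by finite groups.

\begin{thm}[The set of values]\label{t:values}\
\begin{enumerate}
\item $\cV=\bigcup_{m\ge1}m\cV_0$, and $\cV$ is the closure of $\cV_0$ in $\mathbb R$. In particular, $\cV$ is a closed set of rational numbers.
\item The set of accumulation points of $\cV$ is $\bigcup_{m\ge2}m\cV$.
\item $\cV$ is well-ordered, of order type $\omega^\omega$. For each $n\ge1$, the set $\cV\cap[1,2^n)$ has order type $\omega^n$.
\item The finite groups that attain any given value fall into finitely many isoclinism classes.
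\end{enumerate}
\end{thm}

Thus every value is followed by a gap, as was known for the value $1$ by \cite[Theorem 1.6]{Choi1}. We determine the gap that follows the first accumulation point.

\begin{thm}\label{t:gap}
$\cV\cap[1,9/4]=\{2-1/n:n\in\bbN\}\cup\{2,\,9/4\}$.
\end{thm}

To pass from locally compact groups to finite ones, we prove the following formula.

\begin{thm}[Reduction to Johnson's formula]\label{t:formula}
Let $G$ be a locally compact virtually abelian group, and put $m=|G:\FC(G)|$. There is a finite group $F$ isoclinic to $\FC(G)$, and for any such $F$,
\[
\AM(\FA(G))=\AD(G)=\frac m{|F|}\sum_{\pi\in\widehat F}d_\pi^3,
\qquad \maxdeg(G)=m\maxdeg(F).
\]
\end{thm}

As a by-product, this gives the equality conjectured in \cite{CG}. The same method answers \cite[Question 6.4]{CG}.

\begin{cor}\label{c:profinite}
Let $G=\varprojlim G_i$, where the $G_i$ are finite and the projections $G\to G_i$ are onto. Then $\AM(\FA(G_i))\to\AM(\FA(G))$, and $\AM(\FA(G_i))\le\AM(\FA(G))$ for all sufficiently large $i$.
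\end{cor}

Two of these statements are modelled on results about commuting probability. Abdollahi and Soleimani Malekan \cite{AS} expressed the commuting probability of a compact group through the index of its FC-centre and an isoclinic finite group. Eberhard \cite{Eberhard} and Browning \cite{Browning} proved Joseph's conjectures on the set of commuting probabilities of finite groups, whose reverse order type is also $\omega^\omega$.

Section \ref{s:prelim} collects background material, and Section \ref{s:formula} proves Theorem \ref{t:formula}. Theorem \ref{t:bounds} and the two corollaries are proved in Section \ref{s:bounds}, and Theorems \ref{t:values} and \ref{t:gap} in Section \ref{s:values}. In Section \ref{s:end} we discuss the best exponent in the inequality $\AM(\FA(G))\ge\maxdeg(G)^{1/2}$. We have not determined it in general; the appendix determines it for one class of groups.

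\section{Preliminaries}\label{s:prelim}

\subsection{Notation and conventions}
Representations are continuous and unitary, and $\tr$ is the \emph{normalized} trace. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. If $A$ is an abelian normal subgroup, then $a\mapsto[a,g]$ is an endomorphism of $A$ with kernel $C_A(g)$. Its image is denoted by $[A,g]$, so that
\begin{equation}\label{eq:index}
|[A,g]|=|A:C_A(g)|.
\end{equation}
A character of $A$ is fixed by $g$ exactly when it is trivial on $[A,g]$.

For an element $a$ of a group ring, $\tau(a)$ denotes the coefficient of the identity in $a$.

\subsection{Amenability constants and Fourier algebras}
Let $B$ be a Banach algebra, with multiplication map $\Delta:B\ptp B\to B$ on the projective tensor product. A \emph{bounded approximate diagonal} (b.a.d.)\ is a bounded net $(M_\alpha)$ in $B\ptp B$ such that $a\cdot M_\alpha-M_\alpha\cdot a\to0$ and $a\Delta(M_\alpha)\to a$ for all $a\in B$. The constant $\AM(B)$ is the infimum of $\sup_\alpha\norm{M_\alpha}$ over such nets.

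We use the following facts from \cite[Chapter 2]{KL}. The algebra $\FA(G)$ is a closed ideal of $\FS(G)$ on which translations act isometrically, and matrix entries of representations have norm at most $1$ in $\FS(G)$. If $H$ is an open subgroup, then $1_H\in\FS(G)$, and $1_H\FA(G)$ is isometrically isomorphic to $\FA(H)$. If $D$ is a finite normal subgroup, then the functions in $\FA(G)$ that are constant on cosets of $D$ form a subalgebra isometrically isomorphic to $\FA(G/D)$.

\subsection{The anti-diagonal constant}
The invariant $\AD$ is multiplicative on direct products and does not increase on passing to subgroups \cite[Proposition 2.9]{Choi1}.

Let $\Gamma$ be a countable virtually abelian group with Plancherel measure $\nu$, normalized so that $d\mu(\pi)=d_\pi\,d\nu(\pi)$ defines a probability measure. The Plancherel formula and \cite[Theorem 1.5]{Choi1} give, respectively,
\begin{equation}\label{eq:planch}
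\tau(a)=\int_{\widehat\Gamma}\tr\pi(a)\,d\mu(\pi)\quad(a\in\bbC\Gamma),
\qquad
\AD(\Gamma)=\int_{\widehat\Gamma}d_\pi\,d\mu(\pi).
\end{equation}
If $\Gamma$ is finite then $\mu(\{\pi\})=d_\pi^2/|\Gamma|$, and the representations that are trivial on a normal subgroup $N$ have total mass $1/|N|$. In this case we write $p_j$ for the mass of the representations of degree $j$. Thus $p_1=1/|\Gamma'|$.

\subsection{Centre-by-finite groups and the FC-centre}
Two groups are \emph{isoclinic} \cite{Hall} if there are isomorphisms between their central quotients, and between their commutator subgroups, that intertwine the commutator maps.

Let $H$ be \emph{centre-by-finite}, meaning that $Z=Z(H)$ has finite index. By Schur's theorem, $|H'|$ is finite and bounded in terms of $|H:Z|$. Hence only finitely many isoclinism classes have a given value of $|H:Z|$. Define
\[
c_H=\frac1{|H:Z|^2}\sum_{x,y\in H/Z}[x,y],
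\]
an element of the finite-dimensional ${\rm C}^*$-algebra $\bbC H'$. It is preserved by isoclinisms, and it is unchanged if $Z$ is replaced by any central subgroup of finite index. The next lemma combines classical observations of Hall and Frobenius.

\begin{lem}\label{l:degree}
Let $H$ be centre-by-finite. Then $H$ is isoclinic to a finite group, and $c_H$ is positive and invertible. Put $u_H=c_H^{-1/2}$. For every irreducible representation $\theta$ of $H$, and every finite group $F$ isoclinic to $H$,
\[
\theta(u_H)=d_\theta I,\qquad \tau(u_H)=\AD(F),\qquad \operatorname{spec}(u_H)=\{d_\pi:\pi\in\widehat F\}.
\]
\end{lem}

\begin{proof}
Let $H_0$ be generated by a transversal of $Z$. Then $H_0\cap Z$ is a finitely generated abelian group, so it has a torsion-free subgroup $M$ of finite index. Since $H_0Z=H$ and $M\cap H'=1$, the finite group $H_0/M$ is isoclinic to $H$.

The centre acts by scalars in $\theta$, so $d_\theta^2\le|H:Z|$. By Schur's lemma, the average of $\theta(x^{-1}y^{-1}x)$ over $x$ is $\overline{\tr\theta(y)}\,I$. The operator $\theta(c_H)$ commutes with $\theta(H)$, so it is a scalar, and its normalized trace is the average of $|\tr\theta(y)|^2$. This average is $d_\theta^{-2}$, because the representation $\theta\otimes\overline\theta$ of $H/Z$ contains the trivial representation exactly once. Thus $\theta(c_H)=d_\theta^{-2}I$.

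Applying this to $F$ shows that $c_F$, and hence $c_H$, is positive with spectrum $\{d_\pi^{-2}:\pi\in\widehat F\}$. The assertions now follow from functional calculus and \eqref{eq:planch}.
\end{proof}

\begin{lem}\label{l:FC}
Let $G$ be locally compact and virtually abelian. Put $H=\FC(G)$ and $Z=Z(H)$. Then $H$ and $Z$ are open normal subgroups of finite index, $H'$ is finite, and $[Z,g]$ is infinite for every $g\notin H$.
\end{lem}

\begin{proof}
An abelian subgroup $N$ of finite index lies in $H$. So $H$ is generated by $N$ and finitely many elements $h_i$. The subgroup $N\cap\bigcap_iC_G(h_i)$ has finite index in $G$ and lies in $Z$. Hence $Z$ has finite index, $H'$ is finite, and $H=C_G(Z)$. It follows that the normal subgroups $H$ and $Z$ are closed, and therefore open. The last claim follows from \eqref{eq:index}.
\end{proof}

\section{An exact formula for the amenability constant}\label{s:formula}

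\subsection{Constructing approximate diagonals}

\begin{lem}\label{l:open}
If $H$ is an open subgroup of finite index $m$ in $G$, then $\AM(\FA(G))\le m\,\AM(\FA(H))$.
\end{lem}

\begin{proof}
The algebra $\FA(G)$ is the direct sum of the $m$ ideals $1_{gH}\FA(G)$. They annihilate one another, and each is isometrically isomorphic to $\FA(H)$. The sum of the $m$ copies of a b.a.d.\ for $\FA(H)$ is therefore a b.a.d.\ for $\FA(G)$.
\end{proof}

The next proof borrows the notion of a quasi-basis for a conditional expectation from index theory \cite{Watatani}.

\begin{prop}\label{p:central}
Let $H$ be locally compact and centre-by-finite. Then $\AM(\FA(H))\le\tau(u_H)$, and $\{d_\theta:\theta\in\widehat H\}=\operatorname{spec}(u_H)$.
\end{prop}

\begin{proof}
Put $Z=Z(H)$, which is open, and $D=H'$, which is finite. Extend each character of $Z\cap D$ to a continuous character of $Z$, induce these characters to $H$, and let $\rho$ be the direct sum of the induced representations. The function $\tr\rho$ vanishes off $Z$, and on $Z\cap D$ it is the average of all characters of that group. Hence $\tr\rho=\tau$ on $\bbC D$.

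Write $\tr\rho=\sum_jw_j\tr\theta_j$, where the $\theta_j$ are the irreducible constituents of $\rho$, of degrees $d_j$, and $w_j>0$. Evaluating at $u_H$ gives $\tau(u_H)=\sum_jw_jd_j$. Since $\rho$ is faithful on $\bbC D$, every point of $\operatorname{spec}(u_H)$ is one of the $d_j$. Together with Lemma \ref{l:degree}, this proves the second assertion.

Expanding each $\tr(\theta_j(s)\theta_j(t)^*)$ in matrix entries gives finitely many $x_i,y_i\in\FS(H)$ such that
\[
\sum_ix_i(s)y_i(t)=\tr\rho(st^{-1}),\qquad
\sum_i\norm{x_i}\norm{y_i}\le\sum_j\frac{w_j}{d_j}\,d_j^2=\tau(u_H).
\]
Let $B\cong\FA(H/D)$ be the algebra of functions in $\FA(H)$ that are constant on cosets of $D$. Define $E:\FA(H)\to B$ by $Ef(s)=\sum_{r\in D}f(rs)$. As $\tr\rho$ vanishes on $D\setminus\{1\}$,
\begin{equation}\label{eq:quasi}
f=\sum_ix_iE(y_if)=\sum_iE(fx_i)y_i\qquad(f\in\FA(H)).
\end{equation}

The group $H/D$ is abelian. So, given $\varepsilon>0$, \eqref{eq:runde} provides a b.a.d.\ $(n_\alpha)$ for $B$ that is bounded by $1+\varepsilon$. Put
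\[
M_\alpha=\sum_ix_i\cdot n_\alpha\cdot y_i\in\FA(H)\ptp\FA(H),
\]
so that $\norm{M_\alpha}\le(1+\varepsilon)\tau(u_H)$.

Given $a\in\FA(H)$, let $b_{li}=E(y_lax_i)\in B$. By \eqref{eq:quasi}, $ax_i=\sum_lx_lb_{li}$ and $y_la=\sum_ib_{li}y_i$. Therefore
\[
a\cdot M_\alpha-M_\alpha\cdot a=\sum_{l,i}x_l\cdot(b_{li}\cdot n_\alpha-n_\alpha\cdot b_{li})\cdot y_i\longrightarrow0.
\]
Also $\Delta(M_\alpha)=\Delta(n_\alpha)$, since $\sum_ix_iy_i=1$. This net is an approximate identity for $B$, and hence for $\FA(H)$ by \eqref{eq:quasi}. Thus $(M_\alpha)$ is a b.a.d.\ for $\FA(H)$.
\end{proof}

\subsection{An estimate for the anti-diagonal constant}
The error term in the following lemma allows us to use it both for infinite groups and for sequences of finite groups.

\begin{lem}\label{l:key}
Let $\Gamma$ be a countable group, and let $A\le L$ be normal subgroups of finite index with $A\le Z(L)$. Put $m=|\Gamma:L|$. Then
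\[
0\ \le\ m\,\tau(u_L)-\AD(\Gamma)\ \le\ |\Gamma:A|\sum_{gL\ne L}\frac1{|[A,g]|}.
\]
If $\Gamma$ is finite and $m>1$, then the first inequality is strict.
\end{lem}

\begin{proof}
Note that $[A,g]$ depends only on the coset $gL$. Let $\pi\in\widehat\Gamma$. By Clifford's theorem, $\pi|_L$ is a sum of conjugates of one irreducible representation $\theta$. Hence $\pi(u_L)=e_\pi I$, where $e_\pi=d_\theta$, and \eqref{eq:planch} gives
\[
m\,\tau(u_L)-\AD(\Gamma)=\int(me_\pi-d_\pi)\,d\mu(\pi).
\]
The space of $\pi$ is spanned by $m$ translates of an irreducible $L$-subspace, so $d_\pi\le me_\pi\le|\Gamma:A|$. This proves the first inequality. If $\Gamma$ is finite, the trivial representation contributes $(m-1)/|\Gamma|$ to the integral, which gives the claim about strictness.

For each coset $gL\ne L$, choose a non-empty finite set $S_g\subseteq[A,g]$. Put
\[
s_g=\frac1{|S_g|}\sum_{s\in S_g}s,\qquad t=\sum_{gL\ne L}s_g^*s_g\in\bbC A.
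\]
Let $\gamma$ be the character by which $A$ acts in $\theta$. If the stabilizer of $\gamma$ is $L$, then $\theta$ has $m$ inequivalent conjugates, and so $d_\pi=me_\pi$. Otherwise, since $L$ is normal, each conjugate of $\gamma$ is trivial on $[A,g]$ for some $g\notin L$, and so $\pi(t)\ge I$. In both cases,
\[
me_\pi-d_\pi\le|\Gamma:A|\tr\pi(t).
\]
Now integrate, use $\tau(t)=\sum_{gL\ne L}|S_g|^{-1}$, and take the infimum over all choices of the sets $S_g$.
\end{proof}

\subsection{The proof of Theorem \ref{t:formula}}
Let $H$ and $Z$ be as in Lemma \ref{l:FC}. The group $F$ exists by Lemma \ref{l:degree}. By \eqref{eq:runde}, Lemma \ref{l:open} and Proposition \ref{p:central},
\[
\AD(G)\le\AM(\FA(G))\le m\,\tau(u_H)=m\,\AD(F).
\]

For the reverse inequality, let $T$ be a transversal of $Z$ in $G$. For each $g\in T\setminus H$, choose a sequence of elements $z\in Z$ whose commutators $[z,g]$ are distinct. Let $\Gamma$ be the countable subgroup of $G_d$ generated by $T$ and these sequences, and put $L=\Gamma\cap H$ and $A=\Gamma\cap Z$. Since $\Gamma Z=G$, we have $|\Gamma:L|=m$ and $c_L=c_H$. By construction, $[A,g]$ is infinite for all $g\in\Gamma\setminus L$. Lemma \ref{l:key} now gives $\AD(G)\ge\AD(\Gamma)=m\,\tau(u_H)$, which proves the first formula.

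By Proposition \ref{p:central} and Lemma \ref{l:degree}, the groups $H$ and $F$ have the same set of irreducible degrees. Restricting to $H$, as in the proof of Lemma \ref{l:key}, shows that $\maxdeg(G)\le m\maxdeg(F)$.

Conversely, take $\theta\in\widehat H$ of degree $\maxdeg(F)$, and let $\gamma$ be its central character. Let $X$ be the dual group of $H/H'$. For $g\notin H$, the image of $[Z,g]$ in $H/H'$ is infinite, so its annihilator has infinite index in $X$. The set of $\lambda\in X$ such that $\lambda\gamma$ is trivial on $[Z,g]$ is either empty or a coset of this annihilator, and it depends only on $gH$. No group is covered by finitely many cosets of subgroups of infinite index \cite{Neumann}. So for some $\lambda\in X$ the central character of $\lambda\theta$ has stabilizer exactly $H$. The $m$ conjugates of $\lambda\theta$ are then inequivalent, and $\lambda\theta$ induces an irreducible representation of $G$ of degree $m\maxdeg(F)$. \qed

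\medskip
Every pair $(m,F)$ occurs in Theorem \ref{t:formula}. Indeed, the group
\begin{equation}\label{eq:model}
(\bbZ^m\rtimes C_m)\times F,
\end{equation}
where $C_m$ permutes the coordinates cyclically, has FC-centre $\bbZ^m\times F$. Replacing $\bbZ$ by the circle gives a compact example.

\section{Two-sided bounds for the amenability constant}\label{s:bounds}

\subsection{A lower bound for finite groups}
Tensoring with a fixed representation defines a Markov chain on $\widehat F$ that preserves $\mu$; see \cite{Fulman}. We use one step of this chain to pair small degrees with large ones.

\begin{prop}\label{p:coupling}
Let $F$ be a finite group, with $b=\maxdeg(F)$ and $k=|F'|$. Then $p_b\ge p_1$, and
\[
\AD(F)\ge\sqrt b+\frac{(\sqrt b-1)^2}{k}.
\]
\end{prop}

The inequality $p_b\ge p_1$ is already in \cite[Corollary 3.2]{Choi2}.

\begin{proof}
We may assume that $b>1$. Fix $\rho\in\widehat F$ of degree $b$, and let $N(\pi,\sigma)$ be the multiplicity of $\sigma$ in $\rho\otimes\pi$. It is also the multiplicity of $\pi$ in $\overline\rho\otimes\sigma$, and that of $\rho$ in $\overline\pi\otimes\sigma$. Define
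\[
P(\pi,\sigma)=\frac{d_\pi d_\sigma N(\pi,\sigma)}{b\,|F|}.
\]
Counting dimensions gives $\sum_\sigma d_\sigma N(\pi,\sigma)=bd_\pi$ and $\sum_\pi d_\pi N(\pi,\sigma)=bd_\sigma$. So $P$ is a probability measure on $\widehat F\times\widehat F$, and both its marginals equal $\mu$.

Suppose that $P(\pi,\sigma)>0$. Then $d_\pi d_\sigma\ge b$, and hence $d_\pi+d_\sigma\ge2\sqrt b$. If one of $\pi,\sigma$ has degree $1$, then the other has degree $b$. It follows that $p_b\ge p_1$, and that the events $d_\pi=1$ and $d_\sigma=1$ are disjoint. Each of these events has probability $1/k$. Therefore
\[
2\,\AD(F)=\sum_{\pi,\sigma}(d_\pi+d_\sigma)P(\pi,\sigma)\ge\frac2k(1+b)+\Bigl(1-\frac2k\Bigr)2\sqrt b,
\]
which rearranges to the stated bound.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t:bounds}]
Take $F$ as in Theorem \ref{t:formula}, so that $|F'|=k$ and $b=\maxdeg(F)=d/m$. Since $p_1=1/k$, we have $\AD(F)\le b-(b-1)/k$, with equality exactly when every degree is $1$ or $b$. Multiplying this inequality and that of Proposition \ref{p:coupling} by $m$ gives \eqref{eq:bounds}. Part (a) follows, because $F$ and $\FC(G)$ have the same degrees, and $\AD(F)=b$ exactly when $F$ is abelian.

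For (b), write $k=2^{j+1}$ and let $n$ be any positive multiple of $2^j$. Let $C\le\bbF_2^n$ be the code obtained by evaluating the affine functions $\bbF_2^j\to\bbF_2$ at each point $n/2^j$ times. It has $k$ words. One has weight $0$, one has weight $n$, and the others have weight $n/2$.

Let $D_8$ be the dihedral group of order $8$. Identify $Z(D_8^n)=(D_8^n)'$ with $\bbF_2^n$, and put $F=D_8^n/C^\perp$. Then $F'$ is central of order $k$, with dual group $C$. The irreducible representations lying over a word of weight $w$ have degree $2^w$ and total mass $1/k$. Hence $b=2^n$ and
\[
\AD(F)=\frac{1+b}k+\Bigl(1-\frac2k\Bigr)\sqrt b .
\]
For this $F$, the group \eqref{eq:model} attains the lower bound in \eqref{eq:bounds}, with $d=2^nm$.
\end{proof}

\subsection{Applications to abelian subgroups and profinite groups}

\begin{proof}[The proof of Corollary \ref{c:poly}]
The bounds on $\maxdeg(G)$ follow from \eqref{eq:bounds}. The lower bound on the index follows from Lemma \ref{l:open}.

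Cossey, Halasi, Mar\'oti and Nguyen \cite{CHMN} proved that every finite group $F$ has an abelian subgroup of index at most $\maxdeg(F)^8$. (This is our only use of the classification of finite simple groups.) Apply this to the group $F$ of Theorem \ref{t:formula}, enlarging the subgroup so that it contains $Z(F)$. Under the isoclinism, it corresponds to an abelian subgroup of $\FC(G)$ of the same index, which contains the open subgroup $Z(\FC(G))$. Its index in $G$ is at most $m\maxdeg(F)^8\le m\,\AD(F)^{16}\le C^{16}$.
\end{proof}

\begin{proof}[The proof of Corollary \ref{c:profinite}]
Write $G_i=G/N_i$. The subgroups $N_i$ form a neighbourhood base at the identity, and each irreducible representation of $G$ factors through $G_i$ for large $i$. If $G$ is not virtually abelian, then $\maxdeg(G_i)\to\infty$, so $\AD(G_i)\to\infty$ by Proposition \ref{p:coupling}.

Otherwise, take $H$ and $Z$ as in Lemma \ref{l:FC}. For large $i$ we have $N_i\le Z$ and $N_i\cap H'=1$, so that $H/N_i$ is isoclinic to $H$. For $g\notin H$, the size of the image of $[Z,g]$ in $G_i$ tends to infinity. The result follows from Theorem \ref{t:formula} and Lemma \ref{l:key}, applied with $\Gamma=G_i$, $L=H/N_i$ and $A=Z/N_i$.
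\end{proof}

\section{The set of values}\label{s:values}

\subsection{Accumulation points and order type}

\begin{prop}\label{p:compact}
Let $(F_i)$ be a sequence of pairwise non-isoclinic finite groups such that $\AD(F_i)$ is bounded. Then there exist an integer $m\ge2$ and $v\in\cV_0$ such that, along a subsequence, $\AD(F_i)<mv$ and $\AD(F_i)\to mv$.
\end{prop}

\begin{proof}
By Proposition \ref{p:coupling}, $\maxdeg(F_i)$ is bounded. A finite group has an abelian subgroup whose index is bounded in terms of its largest degree \cite[Theorem 12.23]{Isaacs}. Taking normal cores, we obtain abelian normal subgroups $A_i\le F_i$ of bounded index. After passing to a subsequence, we may identify all the quotients $F_i/A_i$ with one group $Q$. We may also assume that, for each $q\in Q$, the sequence $|[A_i,q]|$ is either bounded or tends to infinity.

Let $Q_0$ be the set of $q$ for which this sequence is bounded. By \eqref{eq:index}, $|[A_i,q]|$ is a submultiplicative class function of $q$. Hence $Q_0$ is a normal subgroup of $Q$. Put $m=|Q:Q_0|$, let $L_i$ be the preimage of $Q_0$ in $F_i$, and let
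\[
B_i=A_i\cap Z(L_i)=\bigcap_{q\in Q_0}C_{A_i}(q).
\]
Then $B_i$ is normal in $F_i$ and has bounded index. In particular $|L_i:Z(L_i)|$ is bounded, so we may assume that the $L_i$ are all isoclinic. Let $v$ be the common value of $\AD(L_i)=\tau(u_{L_i})$. Since the $F_i$ are pairwise non-isoclinic, $m\ge2$.

For $q\notin Q_0$, we have $|[B_i,q]|\ge|[A_i,q]|/|A_i:B_i|\to\infty$. Applying Lemma \ref{l:key} to $B_i\le L_i\le F_i$ completes the proof.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t:values}]
Theorem \ref{t:formula} and the groups \eqref{eq:model} show that $\cV=\bigcup_{m\ge1}m\cV_0$.

Finite groups with different values of $\AD$ are not isoclinic. So, by Proposition \ref{p:compact}, each accumulation point of $\cV_0$ has the form $mv$ with $m\ge2$ and $v\in\cV_0$. Conversely, let $m\ge2$ and $v=\AD(F)$ with $F$ finite. For each prime $p\equiv1\pmod m$, the Frobenius group $C_p\rtimes C_m$ has degrees $1$ and $m$, and its commutator subgroup has order $p$. Hence
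\[
\AD\bigl((C_p\rtimes C_m)\times F\bigr)=\Bigl(m-\frac{m-1}p\Bigr)v,
\]
and these numbers increase strictly to $mv$. Thus the set of accumulation points of $\cV_0$ is $\bigcup_{m\ge2}m\cV_0=\bigcup_{m\ge2}m\cV$. This proves (a). It also proves (b), since a set and its closure have the same accumulation points.

The convergence in Proposition \ref{p:compact} is strictly from below. This gives (d), and it shows that $\cV_0$ contains no strictly decreasing infinite sequence. A bounded interval meets only finitely many of the sets $m\cV_0$, so $\cV$ is well-ordered.

The union in (b) is locally finite. By induction, the $n$th derived set of $\cV$ is therefore the union of the sets $m_1\cdots m_n\cV$ with all $m_i\ge2$, and its least element is $2^n$. Since $\cV$ is closed in $\mathbb R$, its order isomorphism onto an ordinal is a homeomorphism. For $n\ge1$, the $n$th derived set of an ordinal consists of the non-zero multiples of $\omega^n$ in it. So $2^n$ corresponds to $\omega^n$. As the numbers $2^n$ are cofinal in $\cV$, part (c) follows.
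\end{proof}

\subsection{The gap above $2$}

\begin{lem}\label{l:quarter}
If $F$ is finite and $\maxdeg(F)\ge3$, then $\sum_{j\ge3}p_j\ge1/4$.
\end{lem}

\begin{proof}
We start with a standard uncertainty principle. If $a\in\bbC F$ is supported on $n$ elements and $X=\{\pi:\pi(a)\ne0\}$, then \eqref{eq:planch} gives
\[
\norm a_2^2=\int_X\tr\pi(a^*a)\,d\mu(\pi)\le\mu(X)\norm a_1^2\le n\,\mu(X)\norm a_2^2 .
\]
Suppose that $\sum_{j\ge3}p_j<1/4$, and call $\pi\in\widehat F$ \emph{small} if $d_\pi\le2$. We obtain the following statement.
\begin{itemize}
\item[$(*)$] If $a\in\bbC F$ is supported on at most four elements and is annihilated by every small representation, then $a=0$.
\end{itemize}

Let $x\in F'$. If $\pi$ is small, then $\det\pi(x)=1$, so $\pi(x+x^{-1})$ is scalar. By $(*)$, $x+x^{-1}=x^g+(x^g)^{-1}$ for all $g\in F$, and so $x^g\in\{x,x^{-1}\}$. Thus $C_F(x)$ has index at most $2$ and contains $F'$, which shows that $F'$ is abelian. A group is never the union of two proper subgroups, so each $g\in F$ either centralizes $F'$ or inverts it. Hence $C=C_F(F')$ has index at most $2$.

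\emph{Case 1: $C\ne F$.} Some $x\in F'$ satisfies $x^2\ne1$. The group $C$ is non-abelian, since otherwise $\maxdeg(F)\le2$; choose $y\in C'\setminus\{1\}$. If $\pi$ is small and $\pi(y)\ne I$, then $\pi|_C$ is irreducible of degree $2$. In that case $\pi(x)$ is a scalar of determinant $1$, so $\pi(x^2)=I$. Hence every small representation annihilates $(1-y)(1-x^2)$. The identity has a positive coefficient in this element, which contradicts $(*)$.

\emph{Case 2: $C=F$.} Now $F'$ is central, so every small representation annihilates $1-x^2$ for $x\in F'$. By $(*)$, $F'$ has exponent $2$, and consequently $F/Z(F)$ is a vector space over $\bbF_2$. Each $\lambda\in\operatorname{Hom}(F',\bbF_2)$ defines an alternating form $\beta_\lambda(g,h)=\lambda([g,h])$ on this space. The irreducible representations lying over $(-1)^\lambda$ have total mass $1/|F'|$, and they have degree $2^{(\rank\beta_\lambda)/2}$ by \cite[Theorem 2.31]{Isaacs}.

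Some $\beta_\lambda$ has rank at least $4$. So, for suitable $g_1,\dots,g_4$, the Pfaffian of the matrix $(\beta_\lambda(g_r,g_s))$ is a non-zero function of $\lambda$. It is a polynomial of degree at most $2$ over $\bbF_2$, so it is non-zero for at least a quarter of all $\lambda$, by the minimum distance of Reed--Muller codes \cite[Chapter 13]{MS}. Thus $\sum_{j\ge4}p_j\ge1/4$, a contradiction.
\end{proof}

\begin{prop}\label{p:gap}
If $F$ is finite and $\maxdeg(F)\ge3$, then $\AD(F)\ge9/4$.
\end{prop}

\begin{proof}
Put $b=\maxdeg(F)$. If $b\ge4$, then Proposition \ref{p:coupling} and Lemma \ref{l:quarter} give
\[
\AD(F)-2=\sum_j(j-2)p_j\ge(p_b-p_1)+\sum_{j\ge3}p_j\ge\frac14.
\]

Now let $b=3$. A non-abelian group $K$ of odd order has $p_2=0$ and $p_1\le1/3$, so $\AD(K)\ge7/3$, as noted in \cite{Choi2}. We may therefore assume that all subgroups of odd order in $F$ are abelian. Then $F$ has no normal $2$-complement, since otherwise all its degrees would be powers of $2$ by It\^o's theorem \cite[Theorem 6.15]{Isaacs}. By Frobenius's normal complement theorem \cite[Theorem 7.4.5]{Gorenstein}, some element $x$ of odd order normalizes a $2$-subgroup $P$ without centralizing it. Fix $x$, choose $P$ minimal, and put $S=P\langle x\rangle$. Note that $\maxdeg(S)\le3$.

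By minimality and the standard results on coprime action \cite[Chapter 5]{Gorenstein}, $P=[P,\langle x\rangle]=S'$, and $x$ has no non-trivial fixed point on $P/P'$ or on its dual. Minimality also means that $x$ centralizes every proper $x$-invariant subgroup of $P$. This has two consequences. First, $P/P'$ has no proper non-trivial invariant subgroup, so it is an irreducible $\bbF_2\langle x\rangle$-module. Second, $P'$ is centralized by all $S$-conjugates of $x$, and hence by $P$.

The orbits of $x$ on the non-trivial characters of $P/P'$ have odd length greater than $1$, and by Clifford's theorem this length is at most $3$. So $x$ acts on $P/P'$ with order $3$, and $|P:P'|=4$. Thus $P$ has two generators $y,z$, and $P'$ is generated by $[y,z]$. Since $y^2\in P'$ is central in $P$, we have $[y,z]^2=[y^2,z]=1$, so $|P'|\le2$.

Every irreducible representation of $S$ that is trivial on $P'$ but not on $P$ has degree $3$. So for the group $S$ we have $p_3\ge1/|P'|-1/|P|$ and $p_1=1/|P|$. Hence
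\[
\AD(F)\ge\AD(S)=2+p_3-p_1\ge2+\frac1{2|P'|}\ge\frac94. \qedhere
\]
\end{proof}

\begin{proof}[The proof of Theorem \ref{t:gap}]
If $F$ is finite and $\maxdeg(F)\le2$, then $\AD(F)=2-1/|F'|$. The dihedral group of order $4n$ gives the value $2-1/n$, and $D_8\times D_8$ gives $9/4$. By Proposition \ref{p:gap}, $\cV_0$ has no other elements in $[1,9/4]$. Finally, the only number $mv\le9/4$ with $m\ge2$ and $v\in\cV_0$ is $2$.
\end{proof}

\section{Concluding remarks and questions}\label{s:end}
The lower bound in \eqref{eq:bounds} is attained in infinite families. However, this does not show that $1/2$ is the largest exponent $\alpha$ for which $\AM(\FA(G))\ge\maxdeg(G)^\alpha$ always holds. The groups $D_8^n$ show that this exponent is at most $\log_2(3/2)=0.584\ldots$, and we have not been able to close the gap.

\begin{qn}\label{q:exponent}
Is $\AM(\FA(G))\ge\maxdeg(G)^{\log_2(3/2)}$ for every locally compact group $G$?
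\end{qn}

By Theorem \ref{t:formula}, it suffices to consider finite groups. Proposition \ref{p:gap} and the formula $2-1/|F'|$ give a positive answer when the largest degree is at most $4$. We can also treat the following class, which contains the groups $D_8^n/C^\perp$ that attain equality in Proposition \ref{p:coupling}. The proof is in the appendix.

\begin{prop}\label{p:split}
Let $F=A\rtimes Q$ be finite, where $A$ is an elementary abelian $2$-group and $Q$ is abelian. Then $\AM(\FA(F))\ge\maxdeg(F)^{\log_2(3/2)}$, with equality for $F=D_8^n$.
\end{prop}

Finally, Theorem \ref{t:values} shows that $\cV\cap(2,3)$ is an increasing sequence with limit $3$, and Theorem \ref{t:gap} gives its first term.

\begin{qn}
What are the other terms of this sequence?
\end{qn}

\appendix
\section{The proof of Proposition \ref{p:split}}
The following lemma is a matrix version of the minimum distance bound for Reed--Muller codes. Its proof adapts the classical comparison of those codes with extended BCH codes \cite{MS}.

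\begin{lem}\label{l:rank}
For $v\in\bbF_2^n$, let $M(v)$ be an $N\times N$ matrix over $\bbF_2$. Suppose that the entries of its $i$th column are polynomials in $v$ of degree at most $j_i$, and that $M(v_0)$ is invertible for some $v_0$. Then
\[
2^{-n}\sum_v\rank M(v)\ge\sum_{i=1}^N2^{-j_i}.
\]
\end{lem}

\begin{proof}
We may assume that $n\ge1$. Identify $\bbF_2^n$ linearly with the field of order $2^n$, and consider the matrix of rational functions
\[
R(z)=\sum_v\frac{M(v)}{z-v}=\sum_{e\ge0}z^{-e-1}\sum_vv^eM(v),
\]
where the second expression is the expansion at infinity. Since squaring is $\bbF_2$-linear, $v^e$ is a polynomial in the coordinates of $v$ whose degree is at most the sum of the binary digits of $e$. If $e<2^{n-j_i}-1$, this sum is less than $n-j_i$. A polynomial of degree less than $n$ sums to zero over $\bbF_2^n$. So the $i$th column of $R$ vanishes at infinity to order at least $2^{n-j_i}$, and $\det R$ vanishes there to order at least $\sum_i2^{n-j_i}$.

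At each $v$, the function $\det R$ has a pole of order at most $\rank M(v)$, and it has no other poles. At $v_0$ the order is exactly $N$, so $\det R\ne0$. A non-zero rational function has as many poles as zeros, and the result follows.
\end{proof}

\begin{proof}[The proof of Proposition \ref{p:split}]
Put $\alpha=\log_2(3/2)$, and identify $\widehat A$ with $\bbF_2^n$. Each $v\in\widehat A$ extends to a character of its stabilizer in $F$, and $Q$ is abelian. So every irreducible representation lying over $v$ has degree $|Qv|$. Hence $\AD(F)$ is the average of $|Qv|$ over $v\in\widehat A$, and $N=\maxdeg(F)$ is the length of a longest orbit $\{q_1v_0,\dots,q_Nv_0\}$.

Fix a monomial order. Keep those monomials which, as $\bbF_2$-valued functions on this orbit, are not linear combinations of smaller ones. They form a basis for the functions on the orbit. They are square-free, and every divisor of one of them is also kept. So they are the monomials $x_S=\prod_{l\in S}x_l$, where $S$ ranges over a family $\mathcal S$ of $N$ sets that is closed under taking subsets.

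The matrix $M(v)=(x_S(q_iv))_{i,S}$ is invertible at $v_0$, and it has at most $|Qv|$ distinct rows. Lemma \ref{l:rank} therefore gives
\[
\AD(F)\ge\sum_{S\in\mathcal S}2^{-|S|}.
\]

We show by induction on $n$ that this sum is at least $|\mathcal S|^\alpha$, for every family $\mathcal S$ of subsets of $\{1,\dots,n\}$ that is closed under taking subsets. The case $n=0$ is clear. Suppose that $a$ members of $\mathcal S$ omit $n$ and $b$ members contain it, so that $a\ge b$. By induction, the sum is at least $a^\alpha+b^\alpha/2$. By concavity,
\[
(a+b)^\alpha-a^\alpha\le(2b)^\alpha-b^\alpha=b^\alpha/2,
\]
which completes the induction. Thus $\AD(F)\ge N^\alpha$. Finally, $D_8^n$ has largest degree $2^n$ and $\AD(D_8^n)=(3/2)^n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} A. Abdollahi and M. Soleimani Malekan, \emph{Commuting probability of compact groups}, arXiv:2103.11336.
\bibitem{Browning} T. Browning, \emph{Limit points of commuting probabilities of finite groups}, arXiv:2201.09402.
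\bibitem{Choi1} Y. Choi, \emph{An explicit minorant for the amenability constant of the Fourier algebra}, Int. Math. Res. Not. IMRN (2023), 19390--19430.
\bibitem{Choi2} Y. Choi, \emph{Small values and forbidden values for the Fourier anti-diagonal constant of a finite group}, J. Aust. Math. Soc. (2025); arXiv:2402.13998.
\bibitem{CG} Y. Choi and M. Ghandehari, \emph{On amenability constants of Fourier algebras: new bounds and new examples}, arXiv:2507.05243.
\bibitem{CHMN} J. P. Cossey, Z. Halasi, A. Mar\'oti and H. N. Nguyen, \emph{On a conjecture of Gluck}, Math. Z. 279 (2015); arXiv:1402.0366.
\bibitem{Eberhard} S. Eberhard, \emph{Commuting probabilities of finite groups}, Bull. Lond. Math. Soc. 47 (2015); arXiv:1411.0848.
\bibitem{FR} B. E. Forrest and V. Runde, \emph{Amenability and weak amenability of the Fourier algebra}, Math. Z. 250 (2005).
\bibitem{Fulman} J. Fulman, \emph{Convergence rates of random walk on irreducible representations of finite groups}, J. Theoret. Probab. 21 (2008).
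\bibitem{Gorenstein} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.
\bibitem{Hall} P. Hall, \emph{The classification of prime-power groups}, J. Reine Angew. Math. 182 (1940).
\bibitem{Isaacs} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.
\bibitem{Johnson} B. E. Johnson, \emph{Non-amenability of the Fourier algebra of a compact group}, J. Lond. Math. Soc. (2) 50 (1994), 361--374.
\bibitem{KL} E. Kaniuth and A. T.-M. Lau, \emph{Fourier and Fourier--Stieltjes algebras on locally compact groups}, Amer. Math. Soc., 2018.
\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The theory of error-correcting codes}, North-Holland, 1977.
\bibitem{Moore} C. C. Moore, \emph{Groups with finite dimensional irreducible representations}, Trans. Amer. Math. Soc. 166 (1972).
\bibitem{Neumann} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. Lond. Math. Soc. 29 (1954).
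\bibitem{Runde} V. Runde, \emph{The amenability constant of the Fourier algebra}, Proc. Amer. Math. Soc. 134 (2006).
\bibitem{Walter} M. E. Walter, \emph{$W^*$-algebras and nonabelian harmonic analysis}, J. Funct. Anal. 11 (1972).
\bibitem{Watatani} Y. Watatani, \emph{Index for $C^*$-subalgebras}, Mem. Amer. Math. Soc. 83 (1990), no. 424.
\end{thebibliography}

\end{document}
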